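\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}

\title{Uniqueness and Morse Index of Sign-Changing Blowup Solutions for the Lane--Emden Equation in Dimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study solutions of the planar Lane--Emden problem with large exponent, bounded energy and isolated peaks. For positive solutions, local uniqueness and the Morse index are known. A sign-changing solution can carry a tower of bubbles at each peak, and the index of such towers has been computed only in the radial case. We prove local uniqueness, nondegeneracy and a Morse index formula for any number of towers of arbitrary heights, located at a nondegenerate critical point of the Kirchhoff--Routh function of any smooth bounded domain. In particular, in a disc every such solution with one peak is radial. The proofs rest on an expansion of the solutions with exponentially small error.
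\end{abstract}

\noindent{\bf Mathematics Subject Classification (2020): 35J91, 35A02, 35B44}

\smallskip
\noindent{\bf Keywords:} Lane--Emden equation, Bubble tower, Local uniqueness, Morse index.

\section{Introduction}

In dimension two a large power behaves like an exponential, and solutions of the corresponding elliptic equation concentrate at finitely many points. Two basic questions are whether the concentration data determine the solution, and what they say about the linearized operator. We address both for
\begin{equation}\label{eq}
\Delta u+|u|^{p-1}u=0\quad\hbox{in }\Omega,\qquad u=0\quad\hbox{on }\partial\Omega,
\end{equation}
where $\Omega\subset\mathbb R^2$ is a smooth bounded domain. Throughout, $\{u_n\}$ is a sequence of nontrivial solutions with exponents $p_n\to\infty$ and
\begin{equation}\label{energy}
p_n\int_\Omega|\nabla u_n|^2\le C_0 .
\end{equation}
The following result is proved in \cite{DIP1} (see \cite{DIP2} for positive solutions).

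\begin{thm}[De Marchis--Ianni--Pacella]\label{thm1}
Along a subsequence there are points $x_{1,n},\dots,x_{N,n}$ such that $p_n|u_n(x_{i,n})|^{p_n-1}\to\infty$ and
\begin{equation}\label{iso}
p_n\min_{1\le i\le N}|x-x_{i,n}|^2\,|u_n(x)|^{p_n-1}\le C\quad\hbox{in }\Omega .
\end{equation}
\end{thm}

We are concerned with the case in which these points do not collide. We say that $\{u_n\}$ has \emph{isolated peaks} $\xi_1,\dots,\xi_N\in\overline\Omega$ if the $\xi_i$ are distinct, (\ref{iso}) holds for some $x_{i,n}\to\xi_i$, and $\sup_{\Omega\cap B_r(\xi_i)}p_n|u_n|^{p_n-1}\to\infty$ for every $i$ and $r>0$.

The peaks of positive solutions are always isolated, and each carries one bubble \cite{DIP2}. For these solutions the two questions were answered by De Marchis--Grossi--Ianni--Pacella \cite{DGIP}, Grossi--Ianni--Luo--Yan \cite{GILY} and Ianni--Luo--Yan \cite{ILY}. See also the recent preprints \cite{CLPZZ,BCDT} on convex domains.

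For sign-changing solutions an isolated peak can be much more complicated. Besides solutions with single bubbles of both signs \cite{EMP}, there are towers, in which $m$ bubbles of alternating sign sit at one point and solve different singular Liouville equations. The radial solutions in a disc are of this type, by Grossi--Grumiau--Pacella \cite{GGP} and Ianni--Salda\~na \cite{IS}. Towers in symmetric domains were found in \cite{DIP1} and by Pistoia--Ricciardi \cite{PR}. For large $p$ the radial solution with $m$ nodal domains has Morse index $4m^2-m-2$, see \cite{DIP3} for $m=2$ and \cite{ADI} in general; these computations separate variables. Chen--Li--Zhao \cite{CLZ} treat symmetry and uniqueness of low-energy nodal solutions in the disc. To our knowledge, the Morse index and the nondegeneracy of towers were not known in any other domain, and their uniqueness without a symmetry assumption was not known even in the disc.

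To state our results, let $\beta_1=1$ and define $\beta_{j+1}>1$ and $\kappa_j$ by
\begin{equation}\label{beta}
2(\beta_{j+1}-1)e^{-\frac1{\beta_{j+1}-1}}=2(\beta_j+1)e^{\frac1{\beta_j+1}}=:\kappa_j .
\end{equation}
These are the constants of \cite{IS}, where $\theta_{j-1}=2\beta_j$. Both sequences are strictly increasing, and
\begin{equation}\label{nonres}
4j-3<\beta_j<4j-2\qquad(j\ge2),
\end{equation}
as we check in the appendix. Let $G(x,y)=-\frac1{2\pi}\log|x-y|-H(x,y)$ be the Green's function of $\Omega$. The Kirchhoff--Routh function with weights $a=(a_1,\dots,a_N)$ is
$$\mathcal K_a(\xi_1,\dots,\xi_N)=\sum_ia_i^2H(\xi_i,\xi_i)-\sum_{i\ne l}a_ia_lG(\xi_i,\xi_l).$$
Our first theorem says that every isolated peak is a tower, with an exponentially small error.

\begin{thm}\label{thm2}
Let $\{u_n\}$ satisfy (\ref{eq}), (\ref{energy}) and have isolated peaks $\xi_1,\dots,\xi_N$. Then all $\xi_i$ lie in $\Omega$. Along a subsequence there are integers $m_i\ge1$ and $a_i\in\{\kappa_{m_i},-\kappa_{m_i}\}$ such that
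\begin{equation}\label{limit}
p_nu_n\to h:=2\pi\sum_ia_iG(\cdot,\xi_i)\quad\hbox{in }C^3_{loc}(\overline\Omega\setminus\{\xi_1,\dots,\xi_N\}),
\end{equation}
and $\xi=(\xi_1,\dots,\xi_N)$ is a critical point of $\mathcal K_a$. Moreover, for some $\rho,c>0$,
\begin{equation}\label{expansion}
u_n(\xi_{i,n}+x)=w_{i,n}(x)+\psi_{i,n}(x)+O(e^{-cp_n}),\qquad|x|\le\rho .
\end{equation}
Here $\xi_{i,n}$ is a maximum point of $|u_n|$ in $B_\rho(\xi_i)$, $w_{i,n}$ is the entire radial solution of the differential equation in (\ref{eq}) with $w_{i,n}(0)=u_n(\xi_{i,n})$, and $\psi_{i,n}$ is the harmonic function whose values on $\partial B_\rho$ are those of $u_n(\xi_{i,n}+\cdot)$ minus their mean.
\end{thm}

When (\ref{limit}) holds we call $(\xi,a)$ the \emph{data} of the sequence. The data determine the heights $m_i$. We write $\ind(u)$ and $\nul(u)$ for the numbers of negative and zero Dirichlet eigenvalues of $-\Delta-p|u|^{p-1}$, and use the same notation for symmetric matrices. The main result is:

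\begin{thm}\label{thm3}
Let $\{u_n\}$ satisfy (\ref{eq}), (\ref{energy}) and have isolated peaks with data $(\xi,a)$. Put $\mathcal H=D^2\mathcal K_a(\xi)$ and $\nu=\sum_{i}(4m_i^2-m_i-2)$.

(i) For large $n$,
$$\nu+\ind\mathcal H\le\ind(u_n)\le\ind(u_n)+\nul(u_n)\le\nu+\ind\mathcal H+\nul\mathcal H .$$
In particular, if $\det\mathcal H\ne0$, then $u_n$ is nondegenerate and $\ind(u_n)=\nu+\ind\mathcal H$.

(ii) If $\det\mathcal H\ne0$ and $\{\tilde u_n\}$ is another such sequence with the same exponents and the same data, then $\tilde u_n=u_n$ for large $n$.
\end{thm}

For one peak in a convex domain the condition on $\mathcal H$ holds automatically.

\begin{cor}\label{cor1}
Let $\Omega$ be convex and $C_0>0$. There is $p_0$ such that for $p>p_0$ the following holds in the class of nontrivial solutions of (\ref{eq}) with
$$p\int_\Omega|\nabla u|^2\le C_0,\qquad\min_{y\in\overline\Omega}\max_{x\in\overline\Omega}\,p|x-y|^2|u(x)|^{p-1}\le C_0 .$$
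Each solution is determined up to sign by its number $m$ of nodal domains. It is nondegenerate, has Morse index $4m^2-m-2$, and is invariant under every isometry of $\Omega$. If $\Omega$ is a disc, it is radial.
\end{cor}

The isolation of the peaks cannot be dropped. Battaglia--Ianni--Pistoia \cite{BIP} constructed non-radial solutions in the disc, with bounded energy, whose peaks collide at the center. Because of rotations these are neither unique nor nondegenerate. Positive one-peak solutions in an annulus show in the same way that a condition on $\mathcal H$ is needed. We do not address existence here. Bubble tree convergence for (\ref{eq}) is the subject of the recent preprint \cite{tree}, and we claim no priority for the qualitative part of Theorem \ref{thm2}.

Our method comes from Zhang's work \cite{Z} on the equation $\Delta u+|x|^{2\alpha}V(x)e^u=0$. He showed, by solving each Fourier mode explicitly, that the linearization at a bubble has no bounded non-radial kernel when $\alpha\notin\mathbb N$. He then turned this into an expansion by a contradiction argument in a weighted norm. Bartolucci--Yang--Zhang \cite{BYZ} built on this to prove local uniqueness for singular mean field equations. Equation (\ref{eq}) has no singular source, but the inner part of a tower acts on its $j$-th bubble as a source of order $\beta_j-1$, which by (\ref{nonres}) is not an integer. We apply Zhang's argument to all bubbles at once, with the weight $|x|^{3/2}$ centered at the maximum point. This weight also removes the translations of the first bubble, so no Pohozaev identity is needed. The radial mode is controlled only up to a power of $p$. This loss is harmless because we compare $u_n$ with an exact radial solution, which makes the errors exponentially small.

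Section 2 contains the proof of Theorem \ref{thm2}, and section 3 those of Theorem \ref{thm3} and Corollary \ref{cor1}. The facts we need about radial solutions are proved in the appendix.

\section{Proof of Theorem \ref{thm2}}

We usually omit the index $n$ and pass to subsequences without comment. All estimates are for large $n$, with positive constants $c,C$ independent of $n$. We put $q=p-1$ and $f(s)=|s|^qs$. Constants and powers of $q$ are absorbed into $e^{-cq}$ by decreasing $c$. On the cylinder $\mathbb R\times S^1$ we write $\Delta_c=\partial_t^2+\partial_\theta^2$, and a bar denotes the mean in $\theta$. Finally,
$$Q_\beta(t)=2\beta^2\sech^2(\beta t).$$

\subsection{A uniqueness lemma}

The following is a variant of \cite[Lemma 2.1]{Z}.

\begin{lem}\label{lem1}
Let $\beta\ge0$, $\beta\notin\{2,3,\dots\}$. If $\Delta_c\phi+Q_\beta\phi=0$ and $|\phi|\le Ce^{3t/2}$ on $\mathbb R\times S^1$, then $\phi\equiv0$.
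\end{lem}

\noindent{\bf Proof of Lemma \ref{lem1}:} A Fourier coefficient $\phi_k$ of order $k\ge0$ solves $\phi_k''+(Q_\beta-k^2)\phi_k=0$, and $\phi_k,\phi_k'=O(e^{3t/2})$. Another solution is
$$F_k(t)=e^{kt}(k-\beta\tanh\beta t),$$
where we take $F_0=1$ if $\beta=0$. The Wronskian of $\phi_k$ and $F_k$ is constant and tends to $0$ at $-\infty$, so $\phi_k=c_kF_k$. For $k=0,1$, $|F_k|$ is comparable to $e^{kt}$ at $-\infty$. For $k\ge2$ it is comparable to $e^{kt}$ at $+\infty$, because $k\ne\beta$. In both cases $c_k=0$. $\Box$

\begin{lem}\label{lem2}
Let $m$ be fixed and let $t_1<\dots<t_m<\tau$ depend on $n$, with all gaps tending to infinity. Let $P=P_n$ be functions on $(-\infty,\tau]\times S^1$ with
$$|P|\le C\sum_{j\le m}e^{-|t-t_j|}+o(1),\qquad P(t_j+s,\theta)\to Q_{\beta_j}(s)\ \hbox{ locally uniformly}.$$
Put $\|\phi\|_*=\sup_{t\le\tau}e^{3(\tau-t)/2}|\phi|$. Then every $\phi\in C^2$ with $\|\phi\|_*<\infty$ satisfies
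$$\|\phi\|_*\le C\Big(\|\Delta_c\phi+P\phi\|_*+\sup_{\tau-1\le t\le\tau}|\phi|\Big).$$
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem2}:} Otherwise there are $\phi_n$ with $\|\phi_n\|_*=1$ for which both terms on the right tend to $0$. Choose $(s_n,\theta_n)$ where the weighted modulus is at least $1/2$. Then $s_n<\tau-1$. The functions $e^{3(\tau-s_n)/2}\phi_n(s_n+t,\theta)$ are bounded by $e^{3t/2}$. By elliptic estimates they converge locally in $\{t<L\}$, where $L=\lim(\tau-s_n)\in[1,\infty]$, to some $\phi\not\equiv0$.

If $L<\infty$, then $\phi$ is harmonic and vanishes for $L-1<t<L$, which is impossible. If $L=\infty$, the limit potential is $0$ or a translate of some $Q_{\beta_j}$. By (\ref{nonres}) this contradicts Lemma \ref{lem1}. $\Box$

\subsection{Initial estimates}

Since $\int|u|^{p+1}=\int|\nabla u|^2$, H\"older's inequality gives $q\int_\Omega|u|^p\le C$. Since $\|G(x,\cdot)\|_{p+1}\le Cp$, Green's formula gives $|u|\le Cp\|u\|_{p+1}^p\le C$.

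Fix $\rho<1/4$ so that the discs $B_{4\rho}(\xi_i)$ are disjoint, and contained in $\Omega$ when $\xi_i\in\Omega$. Let $\xi_{i,n}$ maximize $|u|$ on the closure of $\Omega\cap B_\rho(\xi_i)$, and put $\delta_i^{-2}=q|u(\xi_{i,n})|^q$. Then $\delta_i\to0$, and $|\xi_{i,n}-x_{i,n}|\le C\delta_i$ by (\ref{iso}). Hence $\xi_{i,n}\to\xi_i$, $\nabla u(\xi_{i,n})=0$, and
$$q\,d(x)^2|u(x)|^q\le C,\qquad d(x):=\min_i|x-\xi_{i,n}| .$$
We have $|\nabla u(x)|\le C\int_\Omega|x-y|^{-1}|u(y)|^pdy$. Splitting the integral at $|x-y|=d(x)/2$, or at $|x-y|=\delta_i$, we obtain
\begin{equation}\label{grad}
q|\nabla u|\le C/d\quad\hbox{in }\Omega,\qquad q|\nabla u|\le C/\delta_i\quad\hbox{in }\Omega\cap B_{\rho/2}(\xi_i).
\end{equation}

Now fix $i$. Let $R=\min\{\rho,{\rm dist}(\xi_{i,n},\partial\Omega)\}$ and $T=\log R<0$. The circle $\partial B_R(\xi_{i,n})$ either touches $\partial\Omega$, or is joined to it by a curve of bounded length that stays away from all peaks. Thus $|u|\le C/q$ on this circle. In the coordinates $x=\xi_{i,n}+e^t(\cos\theta,\sin\theta)$, $t\le T$, we therefore have
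\begin{equation}\label{cyl}
\Delta_cu+e^{2t}f(u)=0,\qquad q(|u_t|+|u_\theta|)\le C,\qquad q|u|\le C(1+T-t).
\end{equation}
Let $w=w_{i,n}$, regarded as a function of $t$. Then $w''+e^{2t}f(w)=0$, and $|w(-\infty)|\to M\in[1,\infty)$. Put $Q=qe^{2t}|w|^q$. The next lemma is essentially contained in \cite{GGP,IS}; a proof is given in the appendix.

\begin{lem}\label{lem3}
Let $z_1<z_2<\cdots$ be the zeros of $w$, and $z_0=-\infty$. For each fixed $j$, $Q$ has a unique critical point $t_j$ in $(z_{j-1},z_j)$, and:

(a) $Q(t_j+\cdot)\to Q_{\beta_j}$ in $C^2_{loc}$, and $t_1=\log(\sqrt8\,\delta_i)+o(1)$;

(b) $Q\le Ce^{-|t-t_j|}$ and $|w|+q|w'|\le C$ on $(z_{j-1},z_j)$;

(c) $(z_j-t_j)/q\to\frac1{2\beta_j+2}$ and $(t_{j+1}-z_j)/q\to\frac1{2\beta_{j+1}-2}$;

(d) $|w(t_j)|\to M_j:=\lim e^{-2t_j/q}\in(0,\infty)$, and $q|w'(z_j)|e^{2z_j/q}\to\kappa_j$.
\end{lem}

Since $|t_1|\le Cq$ and $\sum1/\beta_j=\infty$, we can fix $J$ with $t_J>0$. Put
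$$\omega(t)=\sum_{j=1}^Je^{-|t-t_j|/2}.$$

\begin{lem}\label{lem4}
Let $A>0$ be fixed.

(i) If $t\le0$ and $|s-w(t)|\le A/q$, then $e^{2t}\big(|f'(s)|+|f''(s)|/q\big)\le C\omega(t)^2$.

(ii) If $\tau\le0$, $\varepsilon>0$, $|D''|\le A\omega(|D|+\varepsilon)$ on $(-\infty,\tau]$ and $D(-\infty)=D'(-\infty)=0$, then $|D|+|D'|\le Cq^J\varepsilon$ on $(-\infty,\tau]$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem4}:} (i) It suffices to bound $qe^{2t}(|w|+A/q)^{q-1}$. Fix a small $\sigma>0$. Where $|w|\ge\sigma$ this quantity is at most $\sigma^{-1}e^{A/\sigma}Q\le C\omega^2$. Where $|w|\le\sigma$ it is at most $q(2\sigma)^{q-1}e^{2t}$, while $\omega^2\ge e^{t-|t_1|}\ge e^{t-Cq}$. So the bound holds there too if $\sigma$ is small enough.

(ii) Let $E''=Ae^{-|t|/2}E$ with $E(-\infty)=1$, $E'(-\infty)=0$. Then $E$ is positive and increasing, and $E'$ is bounded. The product $\Pi(t)=\prod_{j\le J}E(t-t_j)$ satisfies $\Pi''\ge A\omega\Pi$, and $\Pi+\Pi'\le Cq^J$ for $t\le0$. Now
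$$|D(t)|+\varepsilon\le\varepsilon+\int_{-\infty}^t(t-s)A\omega(s)(|D(s)|+\varepsilon)\,ds,$$
and $\varepsilon\Pi$ satisfies the opposite inequality. By Gronwall's argument $|D|+\varepsilon\le\varepsilon\Pi$, and then $|D'|\le\varepsilon\Pi'$. $\Box$

\subsection{Refinement of the estimates}

\begin{prop}\label{prop1}
There is $m<J$ such that $|T-z_m|\le C$ and, for $t\le T$,
\begin{equation}\label{main}
q|u_\theta|\le Ce^{3(t-T)/2},\qquad|\bar u-w|+|\bar u'-w'|\le e^{-cq}.
\end{equation}
\end{prop}

We shall use the classification of the solutions of
\begin{equation}\label{liou}
\Delta U+|y|^{2\beta-2}e^U=0\quad\hbox{in }\mathbb R^2,\qquad\int_{\mathbb R^2}|y|^{2\beta-2}e^U<\infty .
\end{equation}
If $\beta>1$ is not an integer, then $e^U=8\beta^2\lambda(1+\lambda|y|^{2\beta})^{-2}$ for some $\lambda>0$ (Prajapat--Tarantello \cite{PT}). If $\beta=1$, the same holds up to a translation (Chen--Li \cite{CL}).

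\medskip
\noindent{\bf Proof of Proposition \ref{prop1}:} Put $v=q(u-w)$ and $\eta(t)=q\max_\theta|u-\bar u|$. By (\ref{cyl}), $\eta\le C$. Consider the statement
$$(A_j)\qquad T-t_j\ge cq,\qquad|v|\le C\ \hbox{ for }t\le t_j,\qquad v(t_j+\cdot,\cdot)\to0\ \hbox{ in }C^1_{loc}.$$
We first verify $(A_1)$. By the second bound in (\ref{grad}), $R/\delta_i\to\infty$, and the functions $q\big(u(\xi_{i,n}+\delta_iy)/u(\xi_{i,n})-1\big)$ are locally bounded. They converge in $C^1_{loc}(\mathbb R^2)$ to a solution of (\ref{liou}) with $\beta=1$ and $U\le U(0)=0$, that is, to $-2\log(1+|y|^2/8)$. The same rescaling of $w$ has the same limit. This gives the assertions on $v$. Since $|u|\ge1/2$ at $t=t_1$, (\ref{cyl}) gives $T-t_1\ge cq$.

Now assume $(A_1),\dots,(A_j)$. Then $j<J$, because $t_j<0$. It is enough to show that either $(A_{j+1})$ holds or the proposition holds with $m=j$. Since $f$ is odd we may assume $w(t_j)>0$.

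\medskip
\noindent{\it Step 1: the angular derivative.} By (\ref{cyl}) there is a fixed $\sigma>0$ such that $\tau:=t_j+\sigma q\le\min\{T,z_j\}$ and $u\ge M_j/2$ for $t_j\le t\le\tau$. On this interval $\bar u$ is concave. At $t=t_j+1$ we have
$$2+q\bar u'/\bar u=(\log Q)'+o(1)\to-2\beta_j\tanh\beta_j<-1 .$$
Hence $\bar u(t)\le\bar u(t_j+1)e^{-3(t-t_j-1)/q}$ on $[t_j+1,\tau]$. As $u\le(1+C/q)\bar u$, the potential $P:=e^{2t}f'(u)$ is at most $Ce^{-(t-t_j)}$ for $t_j\le t\le\tau$. For $t\le t_j$ we have $P\le C\omega^2$ by Lemma \ref{lem4}(i). Together with $(A_1),\dots,(A_j)$, this shows that $P$ satisfies the hypotheses of Lemma \ref{lem2} with the points $t_1,\dots,t_j$.

The bounded function $qu_\theta$ solves $\Delta_c\phi+P\phi=0$. For each $n$ it is $O(e^{2t})$ at $-\infty$, because $\nabla u(\xi_{i,n})=0$. Lemma \ref{lem2} gives
\begin{equation}\label{eta}
\eta(t)\le Ce^{3(t-\tau)/2},\qquad t\le\tau .
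\end{equation}

\noindent{\it Step 2: the mean.} Let $\tau^*\le T$ be maximal such that $|\bar v|\le1$ on $(-\infty,\tau^*]$. There $|v|\le C$, so Lemma \ref{lem4}(i) yields
$$|\bar v''|\le C\omega^2(|\bar v|+\eta).$$
For $t\le\min\{T,z_j\}$ we have $\omega\eta\le e^{-cq}$. This follows from (\ref{eta}) if $t\le t_j+\sigma q/2$, and from $\omega\le e^{-cq}$ otherwise. By Lemma \ref{lem4}(ii), $|\bar v|+|\bar v'|\le e^{-cq}$ for $t\le\min\{\tau^*,z_j\}$. For $z_j\le t\le\min\{\tau^*,t_{j+1}\}$ we have $|\bar v''|\le e^{-cq}+Ce^{t-t_{j+1}}$. Integrating twice,
\begin{equation}\label{mean}
|\bar v|+|\bar v'|\le e^{-cq}+Ce^{t-t_{j+1}},\qquad t\le\min\{\tau^*,t_{j+1}\}.
\end{equation}
By maximality, $\tau^*\ge\min\{T,t_{j+1}-K\}$ for some fixed $K>0$.

\medskip
\noindent{\it Step 3: the case $T\le t_{j+1}-K$.} Here $\tau^*=T$, so $|w(T)|\le C/q$. The function $|w|$ is concave on $[t_j,z_j]$ and on $[z_j,t_{j+1}]$. By Lemma \ref{lem3}(c),(d), it follows that $|w(t)|\ge c|t-z_j|/q$ on both intervals. Thus $|T-z_j|\le C$, and (\ref{mean}) gives the second estimate in (\ref{main}). Now $P\le C\omega^2$ for all $t\le T$, and the terms of $\omega$ with index larger than $j$ are $o(1)$ there. Lemma \ref{lem2} with $\tau=T$ gives the first estimate in (\ref{main}).

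\medskip
\noindent{\it Step 4: the case $T>t_{j+1}-K$.} Here $|u|\ge M_{j+1}/2$ at $t=t_{j+1}-K$, so $T-t_{j+1}\ge cq$ by (\ref{cyl}). The gradient bounds for $u$ and $w$ show that $v$ is bounded on $\{t\le t_{j+1}+L\}$ for each fixed $L$. Let $\beta=\beta_{j+1}$, and let $W_n(s,\theta)$ be the value of $\log(qe^{2t}|u|^q)$ at $t=t_{j+1}+s$. On compact sets,
$$W_n=\log Q+v/w+O(1/q),\qquad\Delta_cW_n+e^{W_n}=-q(u_t^2+u_\theta^2)/u^2=O(1/q).$$
So $W_n\to W$ in $C^1_{loc}$, with $\Delta_cW+e^W=0$. By (\ref{cyl}), $\nabla W$ is bounded, and hence $\int e^W<\infty$. For $s\le0$ the function $W-\log Q_\beta$ is bounded, and by (\ref{mean}) its mean tends to $0$ at $-\infty$.

Consequently $U=W-2\beta s$, as a function of $y=e^s(\cos\theta,\sin\theta)$, is bounded near $y=0$ and solves (\ref{liou}). Since $\beta$ is not an integer, $U$ is radial, and the behavior of the mean forces $\lambda=1$. Thus $W=\log Q_\beta$, and $v(t_{j+1}+\cdot,\cdot)\to0$ locally uniformly. As $\Delta_cv$ is locally bounded, the convergence is in $C^1_{loc}$. This proves $(A_{j+1})$. $\Box$

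\bigskip
We now complete the proof of Theorem \ref{thm2}. Let $m_i=m$ and $a_i=-\lim qw'(z_m)$. Since $z_m\le C$, Lemma \ref{lem3} gives $a_i\ne0$ and
\begin{equation}\label{lin}
qw(z_m+s)\to-a_is\quad\hbox{in }C^2_{loc}(\mathbb R).
\end{equation}

Suppose that $\xi_i\in\partial\Omega$, so that $R\to0$. By (\ref{grad}), $qu(\xi_{i,n}+Ry)$ converges to a function $h_0$ which is harmonic in a half-plane punctured at the interior point $0$, vanishes on the boundary line, and satisfies $|\nabla h_0|\le C/|y|$. By (\ref{main}) and (\ref{lin}) its singular part is $-a_i\log|y|$. Reflection and Liouville's theorem give $h_0=a_i\log(|y-y^*|/|y|)$, where $y^*$ is the mirror image of $0$. This contradicts the bound $|\partial_\theta h_0|\le C|y|^{3/2}$ from (\ref{main}).

So all peaks are interior, $T=\log\rho$ and $z_m=O(1)$. Lemma \ref{lem3}(d) gives $|a_i|=\kappa_{m_i}$. By (\ref{grad}) and elliptic estimates, $qu$ converges in $C^3$ away from the peaks to a harmonic function with zero boundary values and singular parts $-a_i\log|x-\xi_i|$. This is (\ref{limit}). Write $h=-a_i\log|x-\xi_i|+g_i(x;\xi)$ near $\xi_i$. For every configuration $\xi$,
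\begin{equation}\label{KR}
a_i\nabla_xg_i(\xi_i;\xi)=-\pi\nabla_{\xi_i}\mathcal K_a(\xi).
\end{equation}
The first estimate in (\ref{main}) shows that the left side vanishes, so $\xi$ is critical. The second estimate and (\ref{lin}) give
\begin{equation}\label{zm}
z_m\to g_i(\xi_i;\xi)/a_i .
\end{equation}
Since $z_m=O(1)$, we have $|t_j|\ge cq$ for all $j\le J$. Using $|t|+|t-t_j|\ge|t_j|$ and (\ref{main}), we find
\begin{equation}\label{small}
\omega e^{t/2}\le e^{-cq},\qquad\omega\,q|u-w|\le e^{-cq},\qquad t\le T.
\end{equation}
By Lemma \ref{lem4}(i), $|\Delta_c(u-w-\psi_{i,n})|\le e^{-cq}\omega$. On $t=T$ the function $u-w-\psi_{i,n}$ equals $\bar u(T)-w(T)=O(e^{-cq})$. The maximum principle for bounded functions in a punctured disc, with the barrier $\int_t^T\int_{-\infty}^s\omega\le Cq$, gives (\ref{expansion}). $\Box$

\section{Proof of Theorem \ref{thm3}}

It suffices to prove that every subsequence has a further subsequence for which the assertions hold. We may therefore use all the results of section 2.

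Two families of functions describe the effect of scaling and of moving the towers. The first is $Y=qw'+2w$, one for each peak. Since $e^{2\lambda/q}w(t+\lambda)$ is a radial solution for every $\lambda$,
$$Y''+P_0Y=0,\qquad P_0:=e^{2t}f'(w).$$
By Lemma \ref{lem3} and (\ref{lin}),
\begin{equation}\label{Y}
|Y|\le C\ \hbox{ for }t\le0,\qquad|Y(-\infty)|\ge1,\qquad Y\to-a_i\ \hbox{ in }C^2_{loc}(\mathbb R).
\end{equation}
The second is defined for $b=(b_1,\dots,b_N)\in\mathbb R^{2N}$ by
$$\Phi_b(x)=-2\pi\sum_la_l\,b_l\cdot\nabla_yG(x,\xi_l),\qquad\zeta_i=\Phi_b-b_i\cdot\nabla h .$$
We have $\zeta_i(x)=-\frac d{ds}\big|_{s=0}\,g_i(x+sb_i;\xi+sb)$. Hence $\zeta_i$ is harmonic in $B_{4\rho}(\xi_i)$, and differentiating (\ref{KR}) gives
\begin{equation}\label{hess}
a_i\nabla\zeta_i(\xi_i)=\pi(\mathcal Hb)_i .
\end{equation}

\subsection{Uniqueness}

Assume $\det\mathcal H\neq0$ and $u\not\equiv\tilde u$. A tilde marks the objects attached to $\tilde u$. We compare the two solutions after aligning their maximum points. Put
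$$\phi_i(x)=u(\xi_{i,n}+x)-\tilde u(\tilde\xi_{i,n}+x),\qquad b_{i,n}=(\tilde\xi_{i,n}-\xi_{i,n})/q,$$
$$\Theta=\sum_i\Big(\sup_{B_\rho}|\phi_i|+|b_{i,n}|\Big)+\sup_{\Omega\setminus\bigcup B_{\rho/2}(\xi_i)}|u-\tilde u|>0 .$$

Fix $i$. The number $a_i$ determines $m_i$ and the sign of $w(-\infty)$. So $\tilde w(t)=e^{2\lambda/q}w(t+\lambda)$ for some $\lambda$, and $\lambda=z_m-\tilde z_m\to0$ by (\ref{zm}). The function
$$\hat Y_i(t)=\int_0^1e^{2s\lambda/q}Y(t+s\lambda)\,ds$$
has the properties (\ref{Y}) for $t\le T$, and $\lambda\hat Y_i=q(\tilde w-w)$. Thus $q(\tilde w-w)\to0$ uniformly for $t\le T$. Moreover, whether or not $\lambda=0$,
$$\hat Y_i''+\hat P_0\hat Y_i=0,\qquad\hat P_0:=e^{2t}\int_0^1f'(sw+(1-s)\tilde w)\,ds .$$

\begin{lem}\label{lem5}
There are constants $c_{i,n}=O(\Theta)$ such that
$$|\phi_i-c_{i,n}\hat Y_i|\le\Theta\big(C|x|^{3/2}+e^{-cq}\big)\quad\hbox{in }B_\rho .$$
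\end{lem}

\noindent{\bf Proof of Lemma \ref{lem5}:} Write $u$ and $\tilde u$ in cylindrical coordinates about their own maximum points. Then $\phi=\phi_i$ solves $\Delta_c\phi+P\phi=0$ with $P=e^{2t}\int_0^1f'(su+(1-s)\tilde u)\,ds$. By Lemma \ref{lem4}(i), (\ref{main}) and (\ref{small}),
$$P+\hat P_0\le C\omega^2,\qquad|P-\bar P|\le Ce^{3t/2},\qquad|P-\hat P_0|\le e^{-cq}\omega .$$
Also $\bar P(t_j+\cdot)\to Q_{\beta_j}$ for $j\le m$, so Lemma \ref{lem2} applies to $\bar P$ with $\tau=T$. Since $\nabla\phi(0)=0$, we have $\|\phi-\bar\phi\|_*<\infty$. Further,
$$(\Delta_c+\bar P)(\phi-\bar\phi)=\overline{(P-\bar P)\phi}-(P-\bar P)\phi=O(\Theta e^{3t/2}).$$
Hence $|\phi-\bar\phi|\le C\Theta e^{3t/2}$.

Next let $c_{i,n}=\bar\phi(-\infty)/\hat Y_i(-\infty)$ and $D=\bar\phi-c_{i,n}\hat Y_i$. Then $|D''+\hat P_0D|\le\Theta e^{-cq}\omega$, and Lemma \ref{lem4}(ii) gives $|D|\le\Theta e^{-cq}$. $\Box$

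\medskip
Let $b_{i,n}/\Theta\to b_i$ and $c_{i,n}/\Theta\to c_i$. For $|x-\xi_{i,n}|\le\rho$,
\begin{equation}\label{diff}
u(x)-\tilde u(x)=\phi_i(x-\xi_{i,n})+\big[\tilde u(x+qb_{i,n})-\tilde u(x)\big].
\end{equation}
Since $qb_{i,n}\to0$, the bracket divided by $\Theta$ tends to $b_i\cdot\nabla h$, locally uniformly away from $\xi_i$. So $(u-\tilde u)/\Theta$ is locally bounded in $\overline\Omega\setminus\{\xi_1,\dots,\xi_N\}$. It solves there a linear equation whose potential tends to $0$. Hence it converges locally uniformly to a harmonic function $\Phi$ that vanishes on $\partial\Omega$. By Lemma \ref{lem5},
$$\Phi=b_i\cdot\nabla h-a_ic_i+O(|x-\xi_i|^{3/2})\quad\hbox{near }\xi_i .$$
The singularities of $\Phi-\Phi_b$ are therefore removable, so $\Phi=\Phi_b$. The last display then gives $\nabla\zeta_i(\xi_i)=0$, and $\mathcal Hb=0$ by (\ref{hess}). It follows that $b=0$, $\Phi=0$ and $c_i=0$.

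By (\ref{diff}), $\phi_i/\Theta\to0$ uniformly on $r\le|x|\le\rho$ for each $r>0$. By Lemma \ref{lem5}, $|\phi_i|/\Theta\le Cr^{3/2}+o(1)$ on $|x|\le r$. Thus every term in the definition of $\Theta$ is $o(\Theta)$. This contradiction proves (ii). $\Box$

\subsection{The Morse index}

Let $\mathcal L=\Delta+f'(u)$ and $\mathcal B(\phi)=\int_\Omega(|\nabla\phi|^2-f'(u)\phi^2)$ on $H^1_0(\Omega)$. We also write $\mathcal B$ for the associated bilinear form. Put $B_i=B_\rho(\xi_{i,n})$ and $\Omega'=\Omega\setminus\bigcup\overline B_i$. In each $B_i$ let $\mu=e^{-2t}\omega$, so that $\int_{B_i}\mu\le C$. By Lemma \ref{lem4}(i) and (\ref{small}) we can fix $\varepsilon=e^{-c_0q}$, with $c_0>0$, such that
\begin{equation}\label{pot}
|f'(u)-f'(w)|+|x-\xi_{i,n}|f'(u)\le\varepsilon\mu\quad\hbox{in }B_i .
\end{equation}
By the Poincar\'e and trace inequalities there is a fixed $\gamma>0$ with
\begin{equation}\label{trace}
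\int_{\Omega'}|\nabla\phi|^2\ge2\gamma\int_{\Omega'}\phi^2+\frac\gamma\rho\sum_i\int_{\partial B_i}\phi^2,\qquad\phi\in H^1_0(\Omega).
\end{equation}
We use the norm defined by
$$[\phi]^2=\varepsilon\sum_i\int_{B_i}\mu\phi^2+\gamma\int_{\Omega'}\phi^2 .$$
The next proposition determines the sign of $\mathcal B$ in all but $2N$ directions.

\begin{prop}\label{prop2}
There are subspaces $X_-,X_+\subset H^1_0(\Omega)$, of dimension $\nu$ and of codimension at most $\nu+2N$ respectively, such that $\mathcal B(\phi)\le-[\phi]^2$ on $X_-$ and $\mathcal B(\phi)\ge[\phi]^2$ on $X_+$.
\end{prop}

\noindent{\bf Proof of Proposition \ref{prop2}:} Fix $i$, let $m=m_i$, and for $k\ge0$ put
$$I_k^\pm(\varphi)=\int_{-\infty}^T\big(\varphi'^2+(k^2-P_0\mp2\varepsilon\omega)\varphi^2\big)dt .$$
Let $\varphi$ run over the coefficients of $\phi$ in an orthonormal Fourier basis in $\theta$, with $k$ the order of the coefficient. If $\phi$ is supported in $B_i$, then $\mathcal B(\phi)+[\phi]^2\le\sum I_k^-(\varphi)$ by (\ref{pot}). For general $\phi$ we use (\ref{pot}), (\ref{trace}) and $f'(u)\to0$ in $\Omega'$ to get
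$$\mathcal B(\phi)-[\phi]^2\ge\sum_i\sum\big(I_k^+(\varphi)+\gamma\varphi(T)^2\big).$$

{\it The mode $k=0$.} We have $Y=w(\log Q)'$ away from the $z_j$, and $Y(z_j)\ne0$. So the zeros of $Y$ are the $t_j$, and $Y(t_j+s)\to\pm2M_j\beta_j\tanh\beta_js$ in $C^1_{loc}$. Since $P_0\ge0$, $|Y|$ is concave between its zeros. Hence, for $t\le T$, we have $|Y'|\ge c$ within distance $1$ of $t_1,\dots,t_m$, and $|Y|\ge c$ elsewhere.

Let $Y_\pm$ solve $Y_\pm''+(P_0\pm2\varepsilon\omega)Y_\pm=0$ with the same data at $-\infty$ as $Y$. By Lemma \ref{lem4}(ii), $Y_\pm-Y\to0$ in $C^1(-\infty,T]$. So $Y_\pm$ has exactly $m$ zeros in $(-\infty,T]$, all simple, and $Y_\pm'(T)/Y_\pm(T)\to0$ by (\ref{Y}).

The restrictions of $Y_-$ to its first $m$ nodal intervals, extended by zero, span a space of dimension $m$ on which $I_0^-=0$. If $\varphi$ vanishes at the $m$ zeros of $Y_+$, Picone's identity gives
$$I_0^+(\varphi)+\gamma\varphi(T)^2=\int_{-\infty}^TY_+^2\Big|\Big(\frac\varphi{Y_+}\Big)'\Big|^2dt+\Big(\gamma+\frac{Y_+'(T)}{Y_+(T)}\Big)\varphi(T)^2\ge0 .$$
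There is no boundary term at $-\infty$, where $\varphi^2=O(|t|)$ and $Y_+'=O(e^{t/2})$.

{\it The modes $k\ge1$.} The form $\int_{\mathbb R}(\varphi'^2-Q_\beta\varphi^2)$ is at least $-\beta^2\int\varphi^2$, with equality for the positive eigenfunction $\sech\beta t$. It is nonnegative if $\varphi(0)=0$, by Picone's identity with $\tanh\beta t$.

If $j\le m$ and $k<\beta_j$, a fixed compactly supported truncation of $\sech\beta_j(t-t_j)$ makes $I_k^-$ negative. For different $j$ the supports are disjoint. By (\ref{nonres}), counting sines, cosines and the radial functions above, we obtain in $B_i$ a space of dimension
$$m+2\sum_{j=2}^m(4j-3)=4m^2-m-2 .$$
Let $X_-$ be the sum of these spaces over $i$.

For the opposite bound, take a partition $\sum_{j=0}^m\chi_j^2=1$ with $|\chi_j'|\le C/L$, such that for $j\ge1$ the function $\chi_j$ equals $1$ on $|t-t_j|\le L$ and is supported in $|t-t_j|\le2L$. Then $\varphi'^2\ge\sum_j|(\chi_j\varphi)'|^2-CL^{-2}\varphi^2$. The potential $P_0+2\varepsilon\omega$ equals $Q_{\beta_j}(t-t_j)+o(1)$ on the support of $\chi_j$ for $j\ge1$, and is at most $Ce^{-L}+o(1)$ on that of $\chi_0$. So if $\varphi(t_j)=0$ for all $j\le m$ with $\beta_j\ge k$, then
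$$I_k^+(\varphi)\ge\big(c_*-CL^{-2}-Ce^{-L}-o(1)\big)\int\varphi^2,$$
uniformly in $k$. Here $c_*>0$ is the minimum of $1$ and of all numbers $k^2-\beta_j^2$ with $k>\beta_j$, $j\le m$. For large fixed $L$ the right side is nonnegative. In total we have imposed $m+2\sum_{j=1}^m(4j-3)=4m^2-m$ linear conditions in $B_i$. These conditions, for all $i$, define $X_+$. $\Box$

\medskip
The remaining directions are the translations of the towers.

\begin{prop}\label{prop3}
There are $\Psi_b\in H^1_0(\Omega)$, linear in $b\in\mathbb R^{2N}$, such that
$$|\mathcal B(\Psi_b,\phi)|\le o(1)|b|\,[\phi]\quad\hbox{for all }\phi\in H^1_0(\Omega),$$
$$\mathcal B(\Psi_b)=2\pi^2\,b\cdot\mathcal Hb+o(1)|b|^2 .$$
\end{prop}

\noindent{\bf Proof of Proposition \ref{prop3}:} Near $\xi_i$ put
$$Z_i=q\,b_i\cdot\nabla u,\qquad S_i=\zeta_i-\zeta_i(\xi_{i,n})(1+Y/a_i).$$
Let $\chi_i$ now be a fixed cutoff function, equal to $1$ on $B_{3\rho/2}(\xi_i)$ and supported in $B_{2\rho}(\xi_i)$. Define
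$$\Psi_b=\sum_i\chi_i(Z_i+S_i)+\Big(1-\sum_i\chi_i\Big)\Phi_b .$$
We may assume $|b|=1$. By (\ref{limit}) and (\ref{Y}), $\Psi_b-\Phi_b\to0$ in $C^2(\overline{\Omega'})$, so $\mathcal L\Psi_b\to0$ uniformly in $\Omega'$. In $B_i$ we have $\mathcal LZ_i=0$ and $|S_i|\le C$, and by (\ref{pot})
$$\mathcal LS_i=f'(u)\big(\zeta_i-\zeta_i(\xi_{i,n})\big)-\frac{\zeta_i(\xi_{i,n})}{a_i}\big(f'(u)-f'(w)\big)Y=O(\varepsilon\mu).$$
The first assertion follows from the Cauchy--Schwarz inequality. For the second, Green's identity gives
\begin{align*}
\mathcal B(\Psi_b)&=-\sum_i\int_{B_i}Z_i\,\mathcal LS_i+o(1)\\
&=-\sum_i\int_{\partial B_i}(Z_i\partial_rS_i-S_i\partial_rZ_i)+o(1).
\end{align*}
Near $\partial B_i$ we have $S_i\to\zeta_i$ and $Z_i\to b_i\cdot\nabla h$ in $C^1$. The function $b_i\cdot\nabla h$ is $-a_i\,b_i\cdot(x-\xi_i)/|x-\xi_i|^2$ plus a harmonic function. So the $i$-th boundary integral tends to $-2\pi a_i\,b_i\cdot\nabla\zeta_i(\xi_i)$, and (\ref{hess}) completes the proof. $\Box$

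\medskip
Let $E_+$ and $E_-$ be the positive and negative spectral subspaces of $\mathcal H$. By the two propositions,
$$\pm\mathcal B(\phi+\Psi_b)\ge\tfrac12[\phi]^2+c|b|^2\qquad\hbox{for }\phi\in X_\pm,\ b\in E_\pm .$$
In particular $(\phi,b)\mapsto\phi+\Psi_b$ is injective on $X_\pm\times E_\pm$. So $\mathcal B$ is negative definite on a space of dimension $\nu+\ind\mathcal H$. It is positive definite on a space of codimension at most
$$\nu+2N-\dim E_+=\nu+\ind\mathcal H+\nul\mathcal H .$$
This proves (i), and with it Theorem \ref{thm3}. $\Box$

\subsection{Convex domains}

\noindent{\bf Proof of Corollary \ref{cor1}:} Take any sequence of solutions in the stated class with $p\to\infty$. Testing the equation on a nodal domain shows that each nodal domain contains a point where $|u|^q\ge\lambda_1(\Omega)$, the first Dirichlet eigenvalue. In particular $p\|u\|_\infty^q\to\infty$, so a subsequence has one isolated peak. By Caffarelli--Friedman \cite{CF}, the function $H(x,x)$ of a bounded convex planar domain has exactly one critical point, which is a nondegenerate minimum. By Theorem \ref{thm2} the data consist of this point and $a=\pm\kappa_m$, and $\mathcal H$ is positive definite.

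We claim that $u$ has exactly $m$ nodal domains. Outside $B_\rho(\xi_{1,n})$ we have $|u|\le C/q$, and inside $|u-w|\le C/q$. Since $|w|$ is concave in $t$ between its zeros and $M_j\ge1$ for $j\le m$, the part of this disc where $|w|\ge1/4$ consists of a disc and $m-1$ concentric annuli. On these sets $u$ has alternating signs, so they lie in different nodal domains. Every nodal domain contains a point with $|u|\ge1/2$, and hence meets one of them. This proves the claim.

If uniqueness up to sign, nondegeneracy or the index formula failed for arbitrarily large $p$, we would now obtain sequences contradicting Theorem \ref{thm3}. Finally, if $\iota$ is an isometry of $\Omega$, uniqueness gives $u\circ\iota=\pm u$. By (\ref{limit}) and Hopf's lemma, the normal derivative of $u$ has a strict constant sign on $\partial\Omega$ for large $p$. Hence $u\circ\iota=u$. $\Box$

\section{Appendix}

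Here we prove (\ref{nonres}) and Lemma \ref{lem3}.

\medskip
\noindent{\bf Proof of (\ref{nonres}):} The function $xe^{-1/x}$ increases from $0$ to $\infty$ on $(0,\infty)$, so (\ref{beta}) defines $\beta_{j+1}$. Let $A=\beta_j+1$, $B=\beta_{j+1}-1$ and $s_j=1/A+1/B$. Then (\ref{beta}) says $B=Ae^{s_j}$. Hence $A=(1+e^{-s_j})/s_j$, $B=(1+e^{s_j})/s_j$ and
$$\beta_{j+1}-\beta_j=2+\frac{2\sinh s_j}{s_j}>4 .$$
This gives the lower bound, and also $s_j<2/A\le1/(2j-1)$. Since $2\sinh s/s\le2+s^2/2$ for $0<s\le1$, we get
$$\beta_j-(4j-3)\le\frac12\sum_{l\ge1}\frac1{(2l-1)^2}=\frac{\pi^2}{16}<1 .\qquad\Box$$

\noindent{\bf Proof of Lemma \ref{lem3}:} For any solution of $w''+e^{2t}f(w)=0$, on an interval where $w\ne0$ the function $y=(\log Q)'=2+qw'/w$ satisfies
\begin{equation}\label{sys}
Q'=yQ,\qquad y'=-Q-(y-2)^2/q .
\end{equation}
In particular $\log Q$ is strictly concave. The scaling $w\mapsto e^{2\lambda/q}w(\cdot+\lambda)$ translates $Q$, and preserves the number $\Gamma(z)=q|w'(z)|e^{2z/q}$ attached to a zero $z$.

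Consider first solutions with $w(0)>0$, $y(0)=0$ and $Q(0)=2b_n^2$, where $b_n\to b\ge1$. Then $w(0)\to1$. Let $(z_-,z_+)$ be the nodal interval containing $0$. By (\ref{sys}), $Q\to Q_b$ in $C^2_{loc}$. Since $2b\tanh b>1$, concavity of $\log Q$ gives $Q\le Ce^{-|t|}$ on $(z_-,z_+)$. Concavity of $w$ gives $0<w\le w(0)(1+2|t|/q)$ there. By dominated convergence,
$$qw'(t)=-2w(0)-\int_0^tQw=-2-2b\tanh bt+o(1)$$
uniformly on $(z_-,z_+)$. Consequently $z_+$ is finite and
\begin{equation}\label{right}
z_+/q\to\frac1{2b+2},\qquad\Gamma(z_+)\to2(b+1)e^{\frac1{b+1}} .
\end{equation}
If $b>1$, then $z_-$ is also finite and
\begin{equation}\label{left}
z_-/q\to-\frac1{2b-2},\qquad\Gamma(z_-)\to2(b-1)e^{-\frac1{b-1}} .
\end{equation}

Now let $w$ be the solution in the lemma. By continuous dependence for the radial initial value problem, $q\big(w(\log(\delta_ir))/w(-\infty)-1\big)$ converges to $-2\log(1+r^2/8)$ in $C^2_{loc}[0,\infty)$. Hence $Q(\log(\sqrt8\,\delta_i)+\cdot)\to Q_1$. After scaling, the previous paragraph applies to the first nodal interval with $b=1$.

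Suppose it applies to the $j$-th interval with $b=\beta_j$. Then $\Gamma(z_j)\to\kappa_j$ by (\ref{right}). The limit in (\ref{left}) is locally uniform and strictly increasing in $b>1$. For fixed large $q$, $\Gamma(z_-)$ depends continuously on $b_n$, because zeros are simple. By (\ref{beta}) and the intermediate value theorem we can choose $b_n\to\beta_{j+1}$ with $\Gamma(z_-)=\Gamma(z_j)$. After a scaling and possibly a change of sign, the corresponding solution has the same Cauchy data at $z_j$ as $w$, so it equals $w$. Thus the previous paragraph applies to the $(j+1)$-th interval with $b=\beta_{j+1}$.

This proves (a), (c), the bound on $Q$ and the limit of $\Gamma(z_j)$. Since $t_1/q\to-\frac12\log M$, (c) shows that every $t_j/q$ converges. So the scaling factors $e^{-2t_j/q}$ have finite positive limits. Together with $|w|\le|w(-\infty)|$ on the first interval, this gives the rest of (b) and (d). $\Box$

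\end{document}
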